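\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sub}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\OD}{\mathcal{OD}}
\newcommand{\OPD}{\mathcal{OPD}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bigjoin}{\mathop{\mbox{\LARGE$\ast$}}\displaylimits}

\begin{document}

\title[Transfer of Cohen-Macaulayness]{Transfer of Cohen-Macaulayness between posets of subobjects, frames and decompositions}
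\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Piterman and Welker attach to an object of a monoidal category its posets of complemented subobjects, decompositions and partial decompositions, and its frame complex. They show that Cohen-Macaulayness passes from the two decomposition posets to their ordered versions. We prove the converse. For objects in which decompositions can be extended, we then determine all implications between the Cohen-Macaulay properties of these structures.

Under the modular law, which holds for the summands of any module, we give two new wedge formulas. The first shows that the decomposition poset is Cohen-Macaulay if and only if the subobject poset is. The second computes all upper intervals of the partial decomposition poset, and shows that this poset is Cohen-Macaulay as soon as it is spherical for every subobject. As applications, we extend Charney's theorem to all finitely generated modules over a Dedekind domain, to modules of finite length and to finite groups, and we show that Rognes' connectivity property is equivalent to its Cohen-Macaulay version.
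\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An object that can be split into smaller pieces carries several combinatorial structures at once. For a module $M$, these are the poset $\Sub$ of direct summands, the poset $\D$ of direct sum decompositions of $M$, the poset $\PD$ of decompositions of summands of $M$, and the complex $\F$ of frames. There are also the ordered versions $\OD$ and $\OPD$. For a free module over a principal ideal domain, $\Sub$ is a Tits building, $\OD$ is Charney's split building \cite{Ch}, and $\PD$ is a model for Rognes' common basis complex \cite{BPW,Rog}. Their connectivity has usually been established one structure and one class of rings at a time.

Piterman and Welker \cite{PW} define all of these structures for an object of a monoidal category and study how homotopical properties pass between them. Their key result \cite[Theorem 5.9]{PW} is a wedge decomposition of the ordered versions, from which they conclude that $\OD$ and $\OPD$ are Cohen-Macaulay if $\D$ and $\PD$, respectively, are. They also show that the proper part of $\PD$ is $(n-3)$-connected if $\Sub$ has height $n$ and spherical lower intervals \cite[Theorem 5.13]{PW}. The upper intervals of $\PD$ are left undetermined, even for vector spaces.

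In this paper we complete this picture. We first prove a version of their wedge decomposition for intervals. It yields, with no further hypotheses, that $\OD$ and $\OPD$ are Cohen-Macaulay \emph{if and only if} $\D$ and $\PD$, respectively, are (Corollary \ref{cor:ordered}). Four conditions then remain to be compared:
\begin{itemize}
\item[(S)] $\Sub$ is Cohen-Macaulay;
\item[(D)] $\D$ is Cohen-Macaulay;
\item[(F)] the frame complex of every element of $\Sub$ is Cohen-Macaulay;
\item[(P)] $\PD$ is Cohen-Macaulay.
\end{itemize}
Assume the extension and downward complementation properties of \cite{PW}. We prove that (P)$\Rightarrow$(F)$\Rightarrow$(S) (Theorem \ref{thm:general}), and that there is no other relation: all eight remaining combinations occur, see Table \ref{tab:examples}.

Our main result, Theorem \ref{thm:main}, says that much more is true when $\Sub$ satisfies the modular law. This is the case for the summands of a module over any ring. Then
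\[ \text{(P)}\ \Longrightarrow\ \text{(F)}\ \Longrightarrow\ \text{(S)}\ \Longleftrightarrow\ \text{(D)}, \]
and the first two arrows still cannot be reversed. Moreover, each of the three levels is characterized by the connectivity of the proper parts $\PD(y)^*$ of the partial decomposition posets of the subobjects $y$ of height $h(y)\geq 2$:
\begin{align*}
\text{(S)}&\iff \text{every $\PD(y)^*$ is $(h(y)-3)$-connected},\\
\text{(F)}&\iff \text{every $\PD(y)^*$ is $(h(y)-2)$-connected},\\
\text{(P)}&\iff \text{every $\PD(y)^*$ is $(2h(y)-4)$-connected}.
\end{align*}
All these statements hold both homotopically and homologically. They come from two wedge formulas that need no connectivity assumptions. One expresses $\OD$ through $\Sub$ and smaller decomposition posets (Theorem \ref{thm:charney}). The other expresses each upper interval of $\PD$ through lower intervals, with explicit multiplicities (Theorem \ref{thm:upper}).

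\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
 & (D) holds & (D) fails\\
\hline
(P) & one triangle$^\dagger$ & two triangles sharing an edge\\
(F) but not (P) & Example \ref{ex:nakayama}$^\dagger$ & boundary of a tetrahedron\\
(S) but not (F) & two disjoint edges$^\dagger$ & two triangles sharing a vertex\\
not (S) & Example \ref{ex:free} & two disjoint triangles$^\dagger$\\
\hline
\end{tabular}
\medskip
\caption{The examples of Subsection \ref{sub:sharp}. A complex $K$ stands for the poset $\Sub_K$, and $\dagger$ marks the modular examples}
\label{tab:examples}
\end{table}

The implication (S)$\Rightarrow$(D) says that a theorem of Charney type follows formally from a theorem of Solomon-Tits type. Charney \cite{Ch} treated projective modules over Dedekind domains. The closest later result known to us is due to Bernard, Miller and Sroka \cite{BMS}. They prove that the split building of $R^n$ is spherical when $R$ has invariant basis number, stably free modules are free, and the partial basis complexes are Cohen-Macaulay. The last assumption is their form of (F). We need only (S), which is also necessary, and the module is arbitrary. Under unique complementation, $\OD$ is a subdivision of $\Sub$ by \cite[Lemma 5.18]{PW}. For spherical buildings, a different generalization of the vector space case, the analogues of $\OD$ and $\D$ are Cohen-Macaulay by \cite{vH,PSW}.

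The last displayed equivalence concerns the connectivity that Rognes \cite{Rog} conjectured for local and Euclidean rings. This connectivity holds for fields \cite{MPW} and fails for some Euclidean domains \cite{BMP}, while (P) was proved for finite fields in \cite{HHS}. We show that (P) holds whenever Rognes' bound does. We do not decide for which rings that is the case.

The paper is organized as follows. Section \ref{sec:sums} sets up the posets and the modular law. Section \ref{sec:formulas} contains the three homotopy formulas, and Section \ref{sec:transfer} derives the transfer theorems. Section \ref{sec:examples} treats modules and finite groups and verifies Table \ref{tab:examples}.

\section{Posets with a partial sum}
\label{sec:sums}

All posets have finite height but may be infinite. The height $h(x)$ is the largest length of a chain ending in $x$. Closed and open intervals are written $[x,y]$ and $(x,y)$. We write $P^\circ$ for a poset $P$ without its maximum, and $P^*$ for $P$ without its maximum and minimum. We put $[k]=\{1,\ldots,k\}$.

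\subsection{Sum posets and their decompositions}

We isolate the part of the monoidal structure that our proofs use. Axioms of this kind are familiar from the theory of orthomodular posets, compare \cite{Ha}.

\begin{definition}
A \emph{sum poset} is a bounded poset $\Sub$, with $0\neq 1$, together with a partially defined commutative operation $\oplus$ with neutral element $0$ such that:
\begin{itemize}
\item[(A1)] if $(x\oplus y)\oplus z$ is defined, then so is $x\oplus(y\oplus z)$, and the two agree;
\item[(A2)] $x\leq y$ if and only if $y=x\oplus z$ for some $z$, called a \emph{complement} of $x$ in $y$;
\item[(A3)] if $x\oplus y$ is defined then it is the join $x\vee y$, and $x\oplus x$ is defined only for $x=0$.
\end{itemize}
It is \emph{graded} if $h(x\oplus y)=h(x)+h(y)$ whenever the sum is defined.
\end{definition}

Complements are taken in $1$ unless stated otherwise. If $x_1\oplus\cdots\oplus x_k$ is defined and $I\subseteq[k]$, we write $x_I=\bigoplus_{i\in I}x_i$. We use the following rules throughout.

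\begin{lemma}
\label{lm:rules}
The following hold in a sum poset.
\begin{enumerate}
\item If $\bigoplus_i x_i$ is defined and $y_i\leq x_i$, then $\bigoplus_i y_i$ is defined. In particular, $x_i\wedge x_j=0$ for $i\neq j$.
\item Two comparable complements of $x$ in $y$ are equal.
\item If $w\oplus a_i=w\oplus b_i$ for all $i$ and $w\oplus\bigoplus_i a_i$ is defined, then it equals $w\oplus\bigoplus_i b_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is immediate from the axioms. If $x\oplus a=x\oplus a\oplus z$, then $z=z\wedge(x\oplus a)=0$, which gives item 2. For item 3, replace one summand at a time using (A1).
\end{proof}

\begin{definition}
A \emph{partial decomposition} is a finite set $\sigma\subseteq\Sub\setminus\{0\}$ whose sum $\Phi\sigma$ is defined. It is a \emph{decomposition} if $\Phi\sigma=1$. These form posets $\PD\supseteq\D$, where $\sigma\leq\tau$ if each member of $\sigma$ lies below a member of $\tau$. The posets $\OPD\supseteq\OD$ consist of the linear orderings of these sets, and there the resulting map from $\sigma$ to $\tau$ must be weakly increasing. We write $F\colon\OPD\to\PD$ for the forgetful map.

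The \emph{frame complex} $\F$ is the simplicial complex of partial decompositions consisting of atoms. Its facets are the decompositions into atoms, or \emph{full frames}.
\end{definition}

For $y\neq0$ the interval $[0,y]$ is again a sum poset, and we write $\PD(y)$, $\D(y)$, $\OD(y)$ and $\F(y)$ for its associated structures. For $x\leq y$, let $\F(x,y)$ be the complex of sets $\alpha$ of atoms such that $x\oplus\Phi\alpha$ is defined and at most $y$. The link of $\sigma$ in $\F(y)$ is $\F(\Phi\sigma,y)$. Every element is a sum of atoms, so every $\F(x,y)$ is such a link.

Put $\sigma_y=\{x\in\sigma: x\leq y\}$. Lemma \ref{lm:rules} gives:
\begin{itemize}
\item[(R1)] If $\sigma\leq\tau$, then each member of $\sigma$ lies below exactly one member of $\tau$.
\item[(R2)] For $\sigma\neq\emptyset$, the interval $[\sigma,\{\Phi\sigma\}]$ is the partition lattice on $\sigma$. Its elements, the \emph{coarsenings} of $\sigma$, arise by joining the members in each block of a partition.
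\end{itemize}
It also gives
\begin{equation}
\label{eq:intervals}
[\sigma,\tau]\cong\prod_{y\in\tau}[\sigma_y,\{y\}].
\end{equation}
Hence a cover relation in $\PD$ either joins two members or adds an atom. If $\Sub$ is graded, then $\PD$ is therefore a graded poset with rank function $2h(\Phi\sigma)-|\sigma|$.

We say that $\Sub$ satisfies the \emph{meet rule} if $(x\oplus y)\wedge(x\oplus z)=x$ whenever $x\oplus y\oplus z$ is defined. The next lemma translates between our language and that of \cite[Definitions 2.15, 3.7 and 3.10]{PW}.

\begin{lemma}
\label{lm:dictionary}
Let $X$ be a non-initial object of an ISM-category such that $\Sub(X,\sqcup)$ has finite positive height, is downward $(\sqcup,h)$-complemented and satisfies \textup{(EX)}. Then $\Sub(X,\sqcup)$ is a graded sum poset with $\PD=\PD(X,\sqcup)$. Conversely, every graded sum poset satisfying the meet rule arises in this way.
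\end{lemma}

\begin{proof}
For distinct non-zero $x,y$, define $x\oplus y=x\vee y$ when $\{x,y\}\in\PD(X,\sqcup)$. Members of a partial decomposition can be joined by \cite[Proposition 3.1]{PW} and split by (EX). This gives (A1). Downward complementation shows that $\{y\}\in\PD(X,\sqcup)$ for all $y\neq0$. Together with (EX), it gives (A2) and $\PD=\PD(X,\sqcup)$. The remaining conditions are part of the definition of a decomposition.

Conversely, adjoin a new maximum $\infty$ to $\Sub$. Put $x\sqcup y=x\oplus y$ if this is defined, and $x\sqcup y=\infty$ otherwise. This poset is an ISM-category, and $X=1$ has $\Sub(X,\sqcup)=\Sub$. A set is $\sqcup$-compatible exactly when its sum is defined. By the meet rule and the grading, the partial sums then form a Boolean lattice with additive heights. So the two notions of decomposition agree, and (A1), (A2) give (EX) and downward complementation.
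\end{proof}

\subsection{The modular law}

\begin{definition}
A sum poset is \emph{modular} if, whenever $x\oplus q$ is defined, the map $b\mapsto x\oplus b$ is an isomorphism $[0,q]\to[x,x\oplus q]$.
\end{definition}

The inverse is then $y\mapsto y\wedge q$. Indeed, if $b,b'\leq q$ and $b'\leq x\oplus b$, then $x\oplus b'\leq x\oplus b$ and so $b'\leq b$. Note that $\Sub$ need not be a lattice.

\begin{example}
Let $M\neq0$ be a module over any ring, and suppose that its poset $\Sub(M)$ of summands has finite height. Let $x\oplus y$ be defined if $x\cap y=0$ and $x+y$ is a summand. This is a modular sum poset, since $x\leq y\leq x\oplus q$ implies $y=x\oplus(y\cap q)$. The same argument applies to the direct factors of a finite group, and to the non-degenerate subspaces of a finite-dimensional space with a non-degenerate reflexive sesquilinear form.
\end{example}

Recall that an \emph{inflation} of a simplicial complex $K$ replaces each vertex by a non-empty set of copies. Its faces are the sets of copies that map bijectively onto faces of $K$.

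\begin{lemma}
\label{lm:modular}
Let $\Sub$ be a modular sum poset.
\begin{enumerate}
\item The meet rule holds.
\item If $w\oplus a=w\oplus b$, then the relation $w\oplus a'=w\oplus b'$ defines an isomorphism of sum posets $[0,a]\cong[0,b]$.
\item $\F(x,x\oplus q)$ is an inflation of $\F(q)$.
\item Let $x_1\oplus\cdots\oplus x_k\leq v$. For $I\subseteq[k]$, let $C_I$ be the set of complements $q$ of $x_I$ in $v$ with $q\geq x_{[k]\setminus I}$. Then
\[ C_I\longrightarrow\prod_{i\in I}C_{\{i\}},\qquad q\longmapsto (q\oplus x_{I\setminus i})_{i\in I} \]
is a bijection.
\item Each of \textup{(S), (D), (F), (P)} implies that $\Sub$ is graded.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, apply the formula for the inverse to $[0,x\oplus z]\cong[y,x\oplus y\oplus z]$. The map in item 2 is a composite of two isomorphisms, and it preserves sums by Lemma \ref{lm:rules}(3). For item 3, send a vertex $a$ to the element $\bar a\leq q$ with $x\oplus a=x\oplus\bar a$. This is an atom by item 2, and Lemma \ref{lm:rules}(3) identifies the faces.

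The map in item 4 is injective by the meet rule. We prove surjectivity by induction, starting with $C_\emptyset=\{v\}$. Let $I=J\sqcup\{i\}$, $q'\in C_J$ and $q_i\in C_{\{i\}}$. As $x_i\leq q'\leq x_i\oplus q_i$, the meet $q=q'\wedge q_i$ exists and $q\oplus x_i=q'$. Thus $q\in C_I$, and its coordinates in $J$ are those of $q'$. Finally, $q\oplus x_J\leq q_i$ are complements of $x_i$ in $v$, so they are equal.

For item 5, note that $x\oplus a$ covers $x$ if and only if $a$ is an atom. So the lengths of the maximal chains of $\Sub$ are the sizes of the full frames. A full frame $\alpha$ is a facet of $\F$, and it lies on maximal chains of length $|\alpha|-1$ in $\D$ and $2|\alpha|-1$ in $\PD$. Hence each condition forces all maximal chains of $\Sub$ to have the same length. Modularity then gives $h(x\oplus q)-h(x)=h(q)$.
\end{proof}

\section{Homotopy formulas}
\label{sec:formulas}

\subsection{General tools}

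We identify a poset with its order complex, and a simplicial complex with its poset of non-empty faces. Comparable order-preserving maps are homotopic. For a complex $Z$, put
\[ \lambda Z=\sup\{m\geq0 : Z\text{ is $(m-2)$-connected}\}. \]
Thus $\lambda S^d=d+1$, including the case $S^{-1}=\emptyset$. We have $\lambda(Y*Z)\geq\lambda Y+\lambda Z$, and $\lambda$ of a wedge is the minimum over its summands. The empty wedge is a point.

A complex $Z$ is \emph{spherical} if $\lambda Z\geq\dim Z+1$. A bounded poset is \emph{Cohen-Macaulay} if
\begin{equation}
\label{eq:CM}
\lambda(a,b)\geq h(b)-h(a)-1\qquad\text{for all }a<b.
\end{equation}
Applied to cover relations, this forces the poset to be graded, so it is the usual notion. For $\D$ and $\OD$ we first adjoin a minimum. For a graded sum poset, (F) says that $\lambda\F(x,y)\geq h(y)-h(x)$ for all $x\leq y$.

Let $\KK$ be $\ZZ$ or a field. Our connectivity arguments apply verbatim if $\lambda$ is defined by the vanishing of reduced homology with coefficients in $\KK$. So the results of this section and the next also hold \emph{over $\KK$}.

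For bounded posets with $0\neq1$, and for posets with a maximum, respectively, there are homeomorphisms
\begin{equation}
\label{eq:products}
(P\times Q)^*\cong S^0*P^**Q^*,\qquad (P\times Q)^\circ\cong P^\circ*Q^\circ,
\end{equation}
see \cite[Theorem 5.1]{Wa}. Finite geometric lattices and independence complexes of finite matroids are Cohen-Macaulay \cite{Bj}. An inflation of $K$ is Cohen-Macaulay if and only if $K$ is \cite[Proposition 5.10]{PW}. We also need two fiber theorems.

\begin{proposition}[{\cite[Theorem 2.5]{BWW}, \cite[Proposition 5.1]{PW}}]
\label{prop:wedge}
Let $f\colon T\to Q$ be order-preserving. Suppose that, for every $q\in Q$, the fiber $f^{-1}(Q_{\leq q})$ is non-empty and the inclusion of $f^{-1}(Q_{<q})$ into it is null-homotopic. Then
\[ T\simeq Q\vee\bigvee_{q\in Q}f^{-1}(Q_{\leq q})*Q_{>q}, \]
where the summand indexed by $q$ is attached at $q$. The same holds with all inequalities reversed.
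\end{proposition}

The null-homotopy exists, for instance, if $f^{-1}(Q_{\leq q})$ is $d$-connected and $f^{-1}(Q_{<q})$ has dimension at most $d$.

\begin{lemma}[Quillen, see {\cite[Theorem 5.3]{PW}}]
\label{lm:quillen}
Let $f\colon T\to Q$ be order-preserving with $\lambda\big(f^{-1}(Q_{\leq q})*Q_{>q}\big)\geq m$ for all $q$. Then $\lambda T\geq m$ if and only if $\lambda Q\geq m$.
\end{lemma}

\begin{proof}
Build the poset mapping cylinder, which is homotopy equivalent to $Q$, by adding the elements of $Q$ to $T$ in order of decreasing height. Each step attaches cones over the given joins, so it does not change homotopy or homology in degrees at most $m-2$.
\end{proof}

\subsection{Intervals in the ordered versions}

This subsection uses only (R1) and (R2). Both hold in $\PD(X,\sqcup)$ for \emph{every} object $X$ with $\Sub(X,\sqcup)$ of finite height. Indeed, distinct members of a partial decomposition have meet $0$, and coarsenings are partial decompositions by \cite[Proposition 3.1]{PW}. If $\sigma\leq\tau\leq\{\Phi\sigma\}$, then $\sum_{y\in\tau}h(\Phi\sigma_y)=h(\Phi\sigma)=\sum_{y\in\tau}h(y)$, so $y=\Phi\sigma_y$ for all $y\in\tau$. The next two results therefore apply to all such objects, and to all sum posets.

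\begin{theorem}
\label{thm:ordered}
Let $t\in\OPD$ and $\tau=F(t)$.
\begin{enumerate}
\item If $\sigma<\tau$ and $\Phi\sigma\neq\Phi\tau$, then
\[ \bigvee_{\substack{z<t\\ F(z)=\sigma}}(z,t)\ \simeq\ (\sigma,\tau)\vee\bigvee_{\substack{\rho\in(\sigma,\tau)\\ \Phi\rho=\Phi\tau}}S^{|\rho|-|\tau|-1}*(\sigma,\rho). \]
\item If $\tau\in\D$, then $\OD_{<t}\simeq\D_{<\tau}\vee\bigvee_{\rho\in\D_{<\tau}}S^{|\rho|-|\tau|-1}*\D_{<\rho}$.
\end{enumerate}
\end{theorem}

For $\tau=\{1\}$ and $\sigma=\emptyset$ these are the formulas of \cite[Theorem 5.9]{PW}, and the analysis of the fibers below follows that paper.

\begin{proof}
For $\rho\leq F(v)$, let $v|_\rho$ be the tuple obtained from $v$ by replacing each entry $y$ by $\Phi\rho_y$ and deleting zeros. Then $v|_\rho\leq v$, the set $F(v|_\rho)$ is a coarsening of $\rho$, and $v|_\rho$ is order-preserving in $v$.

Let $U$ be $(\sigma,\tau)$ or $\D_{<\tau}$, and let $Y=\{v<t:F(v)\in U\}$. For $\rho\in U$ consider the fiber $E=\{v<t:F(v)\geq\rho\}$. If $\Phi\rho\neq\Phi\tau$, then $v\geq v|_\rho\leq t|_\rho$ contracts $E$. Otherwise $E\cup\{t\}$ is the product of the posets of ordered partitions of the sets $\rho_y$, $y\in\tau$. This is the poset of non-empty faces of a product of permutohedra, so $E$ is a sphere of dimension $|\rho|-|\tau|-1$. The subposet where $F(v)>\rho$ has smaller dimension. By Proposition \ref{prop:wedge}, $Y$ is homotopy equivalent to the right-hand side in both cases. This proves item 2.

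In item 1, every chain of $Y$ lies in one of the intervals $(z,t)$. If $F(t|_\sigma)=\sigma$, then $z=t|_\sigma$ is the only ordering of $\sigma$ below $t$, and we are done. Otherwise let $Y'=\{v\in Y:F(v|_\sigma)\neq\sigma\}$. This subposet is upward closed in $Y$ and contains $t|_\sigma$. The maps $v\geq v|_\sigma\leq t|_\sigma$ contract $Y'$, and they also contract each $Y'\cap(z,t)$. A chain not contained in $Y'$ has its minimum $v$ outside $Y'$, so it lies in $(z,t)$ only for $z=v|_\sigma$. Collapsing $Y'$ now gives $Y\simeq\bigvee_z(z,t)$.
\end{proof}

\begin{corollary}
\label{cor:ordered}
$\OPD$ is Cohen-Macaulay if and only if $\PD$ is, and $\OD$ is Cohen-Macaulay if and only if $\D$ is.
\end{corollary}

\begin{proof}
The map $F$ is strictly increasing, and every chain ending in $F(t)$ lifts to a chain ending in $t$. So $F$ preserves heights. Let $z<t$ lie over $\sigma<\tau$ with $\Phi\sigma=\Phi\tau$. Then $[z,t]$ is Boolean and $[\sigma,\tau]$ is a product of partition lattices, both of length $|\sigma|-|\tau|$. If either poset is Cohen-Macaulay, this length is $h(\tau)-h(\sigma)$, and both intervals satisfy \eqref{eq:CM}.

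All other intervals are covered by Theorem \ref{thm:ordered}. If $\OPD$ is Cohen-Macaulay, then $(\sigma,\tau)$ satisfies \eqref{eq:CM}, being a wedge summand of the left-hand side. If $\PD$ is Cohen-Macaulay, then the summand indexed by $\rho$ has
\[ \lambda\geq \big(h(\tau)-h(\rho)\big)+\big(h(\rho)-h(\sigma)-1\big), \]
so each $(z,t)$ satisfies \eqref{eq:CM}. The argument for $\D$ is the same, with the adjoined minimum in place of $\sigma$ and $z$.
\end{proof}

\subsection{Ordered decompositions and subobjects}

For $u\in\eta\in\PD$, let $C_{\eta,u}$ be the set of complements of $u$ that lie above all other members of $\eta$. We regard it as a discrete space. It is non-empty.

\begin{theorem}
\label{thm:charney}
If $\Sub$ is a modular sum poset, then
\[ \OD^\circ\simeq\Sub^*\vee\bigvee_{w\in\Sub^*}Y_w*(w,1),
\qquad\text{where}\qquad
Y_w\simeq\bigvee_{\eta\in\D(w)}\ \bigjoin_{u\in\eta}\big(C_{\eta,u}*\D(u)^\circ\big). \]
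\end{theorem}

The key step is the null-homotopy \eqref{eq:zigzag}. It was suggested by Herzog's factorization of the Poincar\'e series of an algebra with a retract \cite{He}.

\begin{proof}
Let $\G$ be Charney's poset of pairs $\langle p,q\rangle$ of non-zero elements with $p\oplus q=1$, where $\langle p,q\rangle\leq\langle p',q'\rangle$ if $p\leq p'$ and $q\geq q'$. In that case modularity gives $p'=p\oplus(p'\wedge q)$ and $q=(p'\wedge q)\oplus q'$. So, as in \cite[Proposition 4.15]{PW}, the rule
\[ \langle p_1,q_1\rangle<\cdots<\langle p_s,q_s\rangle\ \longmapsto\ (p_1,\,p_2\wedge q_1,\,\ldots,\,p_s\wedge q_{s-1},\,q_s) \]
identifies the non-empty chains of $\G$, ordered by reverse inclusion, with $\OD^\circ$. The inverse takes initial and final partial sums. We apply Proposition \ref{prop:wedge} to the projection $\G\to\Sub^*$, $\langle p,q\rangle\mapsto p$. Let $Y_w$ and $Y'_w$ be the subposets of $\G$ defined by $p\leq w$ and $p<w$.

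Fix a complement $c$ of $w$. Given a chain of $Y'_w$ with minimum $\langle p,q\rangle$ and maximum $\langle p',q'\rangle$, put $b=w\wedge q'$. By modularity, $w=p'\oplus b$, so $b\neq0$, and $p'\oplus c=p\oplus(q\wedge(p'\oplus c))$. Hence in $Y_w$ we have
\begin{equation}
\label{eq:zigzag}
\langle p,q\rangle\ \leq\ \langle p\oplus b,\ q\wedge(p'\oplus c)\rangle\ \geq\ \langle b,\ p'\oplus c\rangle\ \leq\ \langle w,c\rangle .
\end{equation}
When the chain is enlarged, $p$ and $b$ decrease while $q$ and $p'$ increase. So each term is an order-reversing function of the chain. The first term is the standard homotopy equivalence from the barycentric subdivision of $Y'_w$ to $Y'_w$, and the last is constant. Thus $Y'_w\hookrightarrow Y_w$ is null-homotopic, and the first formula follows.

The chains of $Y_w$ correspond to the ordered decompositions $(a_1,\ldots,a_s,q)$ with $s\geq1$ and all $a_i\leq w$. Sending such a tuple to $\{a_1,\ldots,a_s,q\wedge w\}\setminus\{0\}$ defines an order-preserving map $g$ to $\D(w)$. Let $\eta=\{u_1,\ldots,u_r\}\in\D(w)$, and use the notation of Lemma \ref{lm:modular}(4) for the $u_i$ and $v=1$. By Lemma \ref{lm:rules}(2), a chain is mapped to a coarsening of $\eta$ if and only if all its elements have the form $\langle u_I,q\rangle$ with $I\neq\emptyset$ and $q\in C_I$. For such pairs, $\langle u_I,q\rangle\leq\langle u_J,q'\rangle$ means that $I\subseteq J$ and $q=q'\oplus u_{J\setminus I}$, that is, the coordinates of $q'$ restrict to those of $q$.

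Therefore $g^{-1}(\D(w)_{\geq\eta})$ is a subdivision of $C_{\eta,u_1}*\cdots*C_{\eta,u_r}$, which is $(r-2)$-connected. The tuples in $g^{-1}(\D(w)_{>\eta})$ have $s\leq r-1$, so they form a poset of dimension at most $r-2$. Now apply Proposition \ref{prop:wedge} to $g$. The poset $\D(w)$ is a cone, and $\D(w)_{<\eta}$ is the join of the $\D(u_i)^\circ$ by \eqref{eq:products}. This gives the second formula.
\end{proof}

\subsection{Upper intervals of partial decompositions}

By \eqref{eq:intervals} and (R2), the next theorem reduces every interval of $\PD$ to partition lattices and the posets $\PD(y)$.

\begin{theorem}
\label{thm:upper}
Let $\Sub$ be a modular sum poset, and let $\sigma=\{x_1,\ldots,x_k\}\in\PD$ with $k\geq1$ and $w=\Phi\sigma\neq1$. Fix a complement $c$ of $w$, and let $d(a)$ be the number of $i\in[k]$ with $a\not\leq c\oplus x_{[k]\setminus i}$. Then
\[ (\sigma,\{1\})\ \simeq\ \bigvee_{\alpha}\ \bigvee_{(k-1)!\prod_{a\in\alpha}d(a)}S^{k+2|\alpha|-3}*\bigjoin_{a\in\alpha}\PD(a)^*, \]
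where $\alpha$ runs over the decompositions of all complements of $w$.
\end{theorem}

We recall a graph invariant for the proof. For a loopless graph $\Gamma$ on $N$ vertices, let $\mu(\Gamma)=(-1)^{N-1}\sum_A(-1)^{|A|}$, where $A$ runs over the edge sets of connected spanning subgraphs. This number is unchanged by merging parallel edges, and it is the absolute value of the linear coefficient of the chromatic polynomial. It vanishes if $\Gamma$ is disconnected. If $\Gamma$ is connected and $N\geq2$, then the proper part of its lattice of flats is homotopy equivalent to a wedge of $\mu(\Gamma)$ spheres of dimension $N-3$ \cite{Bj}.

\begin{proof}
\emph{Step 1: the map.} Let $\tau\geq\sigma$. For $y\in\tau$ choose $a_y$ with $y=\Phi\sigma_y\oplus a_y$. Then $\Phi\tau=w\oplus\bigoplus_y a_y$ and $y\vee w=w\oplus a_y$. Let $\bar y\leq c$ be the element with $w\oplus\bar y=y\vee w$. By Lemma \ref{lm:rules}(3), the non-zero $\bar y$ form a partial decomposition $\bar\tau\in\PD(c)$. The non-zero $\Phi\sigma_y$ form a coarsening $\tau|_\sigma$ of $\sigma$. We obtain an order-preserving map
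\[ f\colon(\sigma,\{1\})\longrightarrow Q=\big([\sigma,\{w\}]\times\PD(c)\big)\setminus\{\langle\sigma,\emptyset\rangle\},\qquad \tau\longmapsto\langle\tau|_\sigma,\bar\tau\rangle. \]
Fix $q=\langle\pi,\eta\rangle\in Q$, and put $E=f^{-1}(Q_{\geq q})$ and $v=w\oplus\Phi\eta$.

\smallskip
\emph{Step 2: if $v\neq1$, then $E$ is contractible.} Let $\tau\in E$. Each $u\in\eta$ lies below $\bar y$ for exactly one $y\in\tau$. Let $a_u\leq a_y$ be the element with $w\oplus a_u=w\oplus u$. By Lemma \ref{lm:modular}(2), the $a_u$ belonging to a given $y$ have a sum $a'_y\leq a_y$. We have $v=w\oplus\bigoplus_y a'_y$, so the meet rule gives
\begin{equation}
\label{eq:meet}
y\wedge v=\Phi\sigma_y\oplus a'_y .
\end{equation}
Hence the non-zero elements $y\wedge v$ form an element $\tau'\in E$, which is order-preserving in $\tau$. If $v\neq1$, then $\tau\geq\tau'\leq\{v\}$ contracts $E$.

\smallskip
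\emph{Step 3: the fiber for $v=1$.} Write $\pi=\{p_1,\ldots,p_m\}$ and $r=|\eta|$. Call $\alpha=(a_u)_{u\in\eta}$ a \emph{lift} of $\eta$ if $w\oplus a_u=w\oplus u$ for all $u$. Then $\pi\cup\alpha\in\D$. For a partition $\varpi$ of $[m]\sqcup\eta$, let $\tau(\alpha,\varpi)$ be the corresponding coarsening of $\pi\cup\alpha$. By \eqref{eq:meet}, $E$ is the union of the posets
\[ K_\alpha=\{\tau(\alpha,\varpi):\varpi\text{ has at least two blocks}\}. \]
Each $K_\alpha$ is upward closed in $E$ and has a minimum.

By Lemma \ref{lm:modular}(4), applied to $p_1\oplus\cdots\oplus p_m\leq w\oplus u$, a lift is given by its coordinates $\alpha_{iu}=a_u\oplus p_{[m]\setminus i}$, and these can be chosen independently. We claim:
\begin{itemize}
\item[($*$)] $\tau(\alpha,\varpi)=\tau(\alpha',\varpi')$ if and only if $\varpi=\varpi'$ and $\alpha_{iu}=\alpha'_{iu}$ whenever $i$ and $u$ lie in different blocks of $\varpi$.
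\end{itemize}
Indeed, the block corresponding to a member $y$ consists of $I=\{i:p_i\leq y\}$ and of the $u$ with $u\leq\bar y$. For these $u$ we have $y\wedge(w\oplus u)=p_I\oplus a_u$, and $y$ is the join of these elements and $p_I$. By Lemma \ref{lm:modular}(4), the element $p_I\oplus a_u$ determines and is determined by the $\alpha_{iu}$ with $i\notin I$. This proves ($*$).

Let $\Gamma_\pi(\alpha)$ be the bipartite graph on $[m]\sqcup\eta$ with an edge $iu$ whenever $\alpha_{iu}\neq u\oplus p_{[m]\setminus i}$. By the meet rule and Lemma \ref{lm:rules}(2), this condition is equivalent to
\begin{equation}
\label{eq:edge}
a_u\not\leq c\oplus p_{[m]\setminus i}.
\end{equation}
Let $E_j$ be the union of the $K_\alpha$ for which $\Gamma_\pi(\alpha)$ has at most $j$ edges. Then $E_0=K_\eta$ is a cone and $E_{mr}=E$.

Suppose that $\Gamma=\Gamma_\pi(\alpha)$ has $j\geq1$ edges. Let $B_\alpha\subseteq K_\alpha$ correspond to the partitions in which some block contains an edge of $\Gamma$. If a block of $\varpi$ contains the edge $iu$, then replacing $\alpha_{iu}$ by $u\oplus p_{[m]\setminus i}$ shows that $\tau(\alpha,\varpi)\in E_{j-1}$. If no block contains an edge, then by ($*$) every $\alpha'$ with $\tau(\alpha,\varpi)\in K_{\alpha'}$ agrees with $\alpha$ on all edges of $\Gamma$. So either $\alpha'=\alpha$ or $\Gamma_\pi(\alpha')$ has more than $j$ edges. Thus $E_j$ arises from $E_{j-1}$ by attaching the cones $K_\alpha$ separately along the $B_\alpha$.

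Splitting each block into the connected components of the subgraph it induces in $\Gamma$ is a downward closure operator on $B_\alpha$. If $\Gamma$ is disconnected, its image has a maximum. Otherwise its image is the proper part of the lattice of flats of $\Gamma$. In either case $B_\alpha$ is homotopy equivalent to a wedge of $\mu(\Gamma)$ spheres of dimension $m+r-3$. By induction on $j$, the poset $E_{j-1}$ is $(m+r-3)$-connected, so the attaching maps are null-homotopic. We conclude that
\[ E\simeq\bigvee_{\alpha\text{ lift of }\eta}\ \bigvee_{\mu(\Gamma_\pi(\alpha))}S^{m+r-2}. \]
The elements of $f^{-1}(Q_{>q})$ are decompositions with $2\leq|\tau|\leq m+r-1$. So this poset has dimension at most $m+r-3$, and its inclusion into $E$ is null-homotopic.

\smallskip
\emph{Step 4: collecting the summands.} We apply Proposition \ref{prop:wedge} to $f$. The poset $Q$ has a maximum, so only the fibers of Step 3 contribute. Let $\mu_\pi=\prod_i(|\sigma_{p_i}|-1)!$. Since $[\sigma,\pi]$ is a product of partition lattices, \eqref{eq:intervals} and \eqref{eq:products} give
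\[ Q_{<q}\simeq\Big(\bigvee_{\mu_\pi}S^{k-m+r-2}\Big)*\bigjoin_{u\in\eta}\PD(u)^*. \]
Every decomposition $\alpha$ of a complement of $w$ is a lift of exactly one $\eta\in\D(c)$, and $\PD(a_u)\cong\PD(u)$ by Lemma \ref{lm:modular}(2). So we obtain the asserted summand for $\alpha$ with multiplicity $\sum_\pi\mu_\pi\,\mu(\Gamma_\pi(\alpha))$.

To evaluate this sum, let $G$ be the union of $\Gamma_\sigma(\alpha)$ and the complete graph on $[k]$. By \eqref{eq:edge} and the meet rule, $\Gamma_\pi(\alpha)$ arises from $\Gamma_\sigma(\alpha)$ by identifying the vertices in each block of $\pi$ and merging parallel edges. Sort the connected spanning subgraphs of $G$ by the partition $\pi$ that their edges inside $[k]$ generate. This shows that the sum equals $\mu(G)$. The chromatic polynomial of $G$ is $t(t-1)\cdots(t-k+1)\prod_{a\in\alpha}(t-d(a))$, so $\mu(G)=(k-1)!\prod_{a\in\alpha}d(a)$.
\end{proof}

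\begin{example}
Let $\sigma$ consist of one line in $\FF_2^3$. Three complementary planes differ from $c$, and each contributes $S^0*\PD(\FF_2^2)^*\simeq S^2$. Three decompositions of complementary planes consist of two lines outside $c$, and each contributes $S^2$. So $(\sigma,\{1\})$ is homotopy equivalent to a wedge of six $2$-spheres.
\end{example}

\section{Transfer of Cohen-Macaulayness}
\label{sec:transfer}

In this section $\Sub$ is a graded sum poset of height $n$.

\subsection{General implications}

We begin by comparing frames with partial decompositions.

\begin{lemma}
\label{lm:frames}
Let $x<y$ with $h(y)\geq2$, and put $\hat x=\{x\}\setminus\{0\}$. Suppose that $\F(t)$ is Cohen-Macaulay for all $t<y$, and that $\lambda(\tau,\{y\})\geq h(y)-h(\Phi\tau)$ for all $\tau\in(\hat x,\{y\})$. Then
\[ \lambda\F(x,y)\geq h(y)-h(x)\iff\lambda(\hat x,\{y\})\geq h(y)-h(x). \]
\end{lemma}

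\begin{proof}
Consider the map $\F(x,y)\to(\hat x,\{y\})$, $\alpha\mapsto\hat x\cup\alpha$. Its fiber below $\tau$ is the join of the complexes $\F(\Phi\hat x_t,t)$ for $t\in\tau$. All these $t$ are smaller than $y$, so the fiber has $\lambda\geq h(\Phi\tau)-h(x)$. Now apply Lemma \ref{lm:quillen}.
\end{proof}

\begin{theorem}
\label{thm:general}
For every graded sum poset, \textup{(P)}$\Rightarrow$\textup{(F)}$\Rightarrow$\textup{(S)}.
\end{theorem}

The proof of the second implication is the argument used for free modules in \cite{CFP,Sc}.

\begin{proof}
Assume (P). For $\tau<\{y\}$ we have $\lambda(\tau,\{y\})\geq2e+|\tau|-2$, where $e=h(y)-h(\Phi\tau)$. If $h(y)\geq2$ then $e+|\tau|\geq2$, so this bound is at least $e$. Lemma \ref{lm:frames} now gives (F) by induction on $h(y)$, the case of an atom being trivial.

Assume (F). We show $\lambda(x,y)\geq m-1$ by induction on $m=h(y)-h(x)$. The $(m-2)$-skeleton of $\F(x,y)$ has $\lambda\geq m-1$, and it maps to $(x,y)$ by $\alpha\mapsto x\oplus\Phi\alpha$. The fiber below $t$ is $\F(x,t)$, and $\lambda\big(\F(x,t)*(t,y)\big)\geq m-1$ by induction. Lemma \ref{lm:quillen} finishes the proof.
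\end{proof}

\subsection{The modular case}

We can now prove the main result. By Lemma \ref{lm:modular}(5), the grading is automatic as soon as one of the structures involved is Cohen-Macaulay.

\begin{theorem}
\label{thm:main}
Let $\Sub$ be a graded modular sum poset. Within each of the following three items, the conditions are equivalent.
\begin{enumerate}
\item
\begin{enumerate}
\item $\Sub$ is Cohen-Macaulay.
\item $\D$ is Cohen-Macaulay.
\item $\OD$ is Cohen-Macaulay.
\item $(0,y)$ is spherical for all $y\neq0$.
\item $\PD(y)^*$ is $(h(y)-3)$-connected whenever $h(y)\geq2$.
\end{enumerate}
\item
\begin{enumerate}
\item $\F$ is Cohen-Macaulay.
\item $\F(y)$ is Cohen-Macaulay for all $y\neq0$.
\item $\F(y)$ is spherical for all $y\neq0$.
\item $\PD(y)^*$ is $(h(y)-2)$-connected whenever $h(y)\geq2$.
\end{enumerate}
\item
\begin{enumerate}
\item $\PD$ is Cohen-Macaulay.
\item $\OPD$ is Cohen-Macaulay.
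\item $\PD(y)^*$ is $(2h(y)-4)$-connected whenever $h(y)\geq2$.
\end{enumerate}
\end{enumerate}
Moreover, item 3 implies item 2, and item 2 implies item 1.
\end{theorem}

\begin{proof}
The last sentence is Theorem \ref{thm:general}.

\emph{Item 1.} By modularity every interval of $\Sub$ is isomorphic to a lower interval, so (a)$\Leftrightarrow$(d). Corollary \ref{cor:ordered} gives (b)$\Leftrightarrow$(c).

Assume (a). We show $\lambda\D(y)^\circ\geq h(y)-1$ by induction on $h(y)$. Apply Theorem \ref{thm:charney} to $[0,y]$. For $u<y$ we have $\lambda(C_{\eta,u}*\D(u)^\circ)\geq h(u)$, so $\lambda Y_w\geq h(w)$. Hence $\lambda\OD(y)^\circ\geq h(y)-1$, and $\D(y)^\circ$ is a wedge summand of $\OD(y)^\circ$ by Theorem \ref{thm:ordered}. This completes the induction. Now \eqref{eq:products} gives $\lambda\D_{<\tau}\geq n-|\tau|$ for all $\tau\in\D$. The other intervals of $\D$ are products of partition lattices, so (b) holds.

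Assume (c). Let $t$ be a tuple consisting of $y$ and a decomposition of a complement of $y$ into atoms. Then $\OD(y)^\circ\cong\OD_{<t}$ is spherical of dimension $h(y)-2$. By Theorem \ref{thm:charney}, it has $(0,y)$ as a wedge summand. This gives (d).

For (d)$\Leftrightarrow$(e) we run the argument of \cite[Theorem 5.13]{PW} in both directions. By induction, we may assume that $(0,t)$ is spherical for all $0<t<y$. Let $N=\PD(y)^*\setminus\D(y)$. The maps $\Phi$ and $x\mapsto\{x\}$ show that $N\simeq(0,y)$. The fiber of $N\hookrightarrow\PD(y)^*$ below $\tau$ is a cone if $\tau\in N$. Otherwise the same maps, applied in each factor of \eqref{eq:intervals}, show that it is homotopy equivalent to $\big(\prod_{t\in\tau}[0,t]\big)^*$. This poset has $\lambda\geq h(y)-1$ by \eqref{eq:products}. By Lemma \ref{lm:quillen}, $\lambda(0,y)\geq h(y)-1$ if and only if $\lambda\PD(y)^*\geq h(y)-1$.

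\emph{Item 2.} By Lemma \ref{lm:modular}(3), every $\F(q)$ has an inflation that is a link in $\F$. So (a)$\Leftrightarrow$(b). Likewise, the link of a non-empty face of $\F(y)$ is an inflation of some $\F(q)$ with $q<y$. So (b)$\Leftrightarrow$(c) by induction.

Both (b) and (d) imply condition 1(e), the former by Theorem \ref{thm:general}. We may therefore assume that $\lambda\PD(a)^*\geq h(a)-1$ for all $a\neq0$. Let $\emptyset\neq\tau<\{y\}$ and $e=h(y)-h(\Phi\tau)$. If $e>0$, then each summand of $(\tau,\{y\})$ in Theorem \ref{thm:upper} has
\[ \lambda\geq(|\tau|+2|\alpha|-2)+(e-|\alpha|)\geq e. \]
So $\lambda(\tau,\{y\})\geq e$, which is trivially true for $e=0$ as well. Lemma \ref{lm:frames} with $x=0$ now shows that (b) implies (d). It also shows that (d) implies (c), by induction on $h(y)$ and the equivalence (b)$\Leftrightarrow$(c) for smaller intervals.

\emph{Item 3.} Corollary \ref{cor:ordered} gives (a)$\Leftrightarrow$(b), and (a) clearly implies (c). Assume (c), so that $\lambda\PD(a)^*\geq2h(a)-2$ for all $a\neq0$. By \eqref{eq:intervals} and \eqref{eq:products}, it suffices to prove
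\[ \lambda(\sigma,\{y\})\geq2e+|\sigma|-2,\qquad\text{where } e=h(y)-h(\Phi\sigma). \]
For $\sigma=\emptyset$ this is the hypothesis, and for $e=0$ it follows from (R2). Otherwise each summand in Theorem \ref{thm:upper} has $\lambda\geq(|\sigma|+2|\alpha|-2)+(2e-2|\alpha|)$, which is the required bound.
\end{proof}

By \cite[Theorem 5.9(3) and Proposition 5.10]{PW}, one can add to item 2 the Cohen-Macaulayness of any partial basis complex, and of the ordered frame and partial basis complexes. In the homological setting, items 1 and 3 can each be tested on a single space.

\begin{corollary}
\label{cor:single}
Let $\Sub$ be a graded modular sum poset. If $\Sub^*$ or $\OD^\circ$ is spherical over $\KK$, then $\Sub$, $\D$ and $\OD$ are Cohen-Macaulay over $\KK$. If $\OPD^*$ is spherical over $\KK$, then so are these three posets, $\F$, $\PD$ and $\OPD$.
\end{corollary}

\begin{proof}
Let $y\in\Sub^*$, and let $\rho$ be a decomposition consisting of $y$ and $e=n-h(y)$ atoms. In Theorem \ref{thm:ordered}, the summand of $\OD^\circ$ indexed by $\rho$ is the $e$-fold suspension of $\D(y)^\circ$. The corresponding summand of $\OPD^*$ is the $2e$-fold suspension of $\PD(y)^*$. So if $\OD^\circ$ is spherical over $\KK$ then so is every $\D(y)^\circ$, which gives (D) as in the preceding proof. If $\OPD^*$ is spherical over $\KK$, we get condition 3(c) over $\KK$.

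Now let $\Sub^*$ be spherical over $\KK$, with $n\geq2$. Let $q$ be a coatom with complement $x$, and put $P=\{b,\,x\oplus b: b\leq q\}\cap\Sub^*$. The maps $p\leq p\vee x\geq x$ contract $P\setminus\{q\}$. Hence the composite $P\to\Sub^*\to\Sub^*/(\Sub^*\setminus\{q\})\cong S^0*(0,q)$ is a homotopy equivalence, and $(0,q)$ is spherical over $\KK$. Downward induction gives condition 1(d) over $\KK$.
\end{proof}

\section{Application to classical examples}
\label{sec:examples}

\subsection{Modules of finite length and finite groups}

\begin{theorem}
\label{thm:KS}
Let $X\neq0$ be a finite direct sum of modules with local endomorphism rings, for instance a module of finite length. Then $\F$, $\Sub$, $\D$ and $\OD$ are Cohen-Macaulay. The same holds for the direct product decompositions of a non-trivial finite group.
\end{theorem}

\begin{proof}
The endomorphism ring of $X$ is semiperfect, so $\Sub(X)$ has finite height. We use the exchange form of the Krull-Schmidt theorem, see \cite[Theorem 12.6]{AF} for modules and \cite[Theorem 6.36]{Rot} for groups. It states that any two full frames $\alpha,\beta$ have the same size, and that for each $a\in\alpha$ there is $b\in\beta$ such that $(\alpha\setminus\{a\})\cup\{b\}$ is a full frame. So $\F$ is the independence complex of a matroid of finite rank. Every finite subcomplex of a link lies in the corresponding link of a finite submatroid of full rank. Hence $\F$ is Cohen-Macaulay, and Theorem \ref{thm:main} applies.
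\end{proof}

\subsection{Modules over Dedekind domains}

We now remove the projectivity hypothesis from Charney's theorem, in the form \cite[Theorem 6.32]{PW}. Here (F) can fail, even for free modules \cite{CFP}. However, (S) depends only on the order of $\Sub$, so we may change the ring.

\begin{theorem}
Let $M\neq0$ be a finitely generated module over a Dedekind domain $R$. Then $\Sub(M)$, $\D(M)$ and $\OD(M)$ are Cohen-Macaulay.
\end{theorem}

\begin{proof}
Let $T$ be the torsion submodule. The height of $\Sub(M)$ is at most the rank of $M$ plus the length of $T$. Let $U$ be the set of non-zero elements of $R$ that lie in no maximal ideal of the support of $T$. Then $R'=U^{-1}R$ is a semilocal principal ideal domain. Put $M'=U^{-1}M$.

We claim that $\Sub(M)\cong\Sub(M')$ as posets. Localization identifies the submodules $N\leq M$ for which $M/N$ has no $U$-torsion with the submodules of $M'$. As $M$ has no $U$-torsion, each summand of $M$ is such a submodule, and it localizes to a summand. Conversely, let $N$ be such a submodule for which $U^{-1}N$ is a summand. Then $M\to M/N$ splits at every maximal ideal in the support of $T$. Any other maximal ideal $\mathfrak p\neq0$ meets $U$ by prime avoidance, so $(M/N)_{\mathfrak p}$ is torsion-free and hence free. Since $M/N$ is finitely presented, splitting is a local property, and the claim follows.

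Write $M'=T\oplus P$ with $P$ free over $R'$. An indecomposable summand of $M'$ is torsion or free. So the full frames of $M'$ are the unions of a full frame of $T$ and a full frame of a complement of $T$, that is, $\F(M')=\F(T)*\F(T,M')$. The first factor is Cohen-Macaulay by Theorem \ref{thm:KS}. The second is an inflation of $\F(P)$, and so is the complex of partial bases of $P$. The latter is Cohen-Macaulay because $R'$ has stable rank one (\cite[Theorem 2.6]{vdK}, see also \cite[Section 1.1]{BMS}). Therefore $\F(M')$ is Cohen-Macaulay. By Theorem \ref{thm:main}, so is $\Sub(M')\cong\Sub(M)$. A second application of that theorem, now to $M$, finishes the proof.
\end{proof}

\begin{remark}
The isomorphism $\Sub(M)\cong\Sub(T)\times\Sub(M/T)$ stated in \cite[Lemma 6.30]{PW} would shorten this proof, but it does not hold in general. The group $\ZZ\oplus\ZZ/2$ has five summands.
\end{remark}

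\begin{corollary}
\label{cor:rognes}
Let $R$ be a principal ideal domain or a commutative local ring. Then $\PD(R^n)$ and $\OPD(R^n)$ are Cohen-Macaulay if and only if the common basis complex of $R^m$ is $(2m-4)$-connected for all $2\leq m\leq n$.
\end{corollary}

\begin{proof}
All summands of $R^n$ are free, and the common basis complex of $R^m$ is homotopy equivalent to $\PD(R^m)^*$ by \cite[Corollary 1.1]{BPW}. Apply Theorem \ref{thm:main}(3).
\end{proof}

The connectivity hypothesis holds for fields by \cite{MPW}, which is the case asked about in \cite[Question 6.9]{PW}. Further rings and ranks for which it is known are listed in \cite[Section 1]{BMP}.

\subsection{Sharpness}
\label{sub:sharp}

It remains to verify Table \ref{tab:examples}. All examples below are graded and satisfy the meet rule. By Lemma \ref{lm:dictionary}, they come from objects of ISM-categories with (EX) and downward complementation.

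\begin{example}
\label{ex:complexes}
Let $K$ be a pure simplicial complex of dimension $n-1\geq1$. Let $\Sub_K$ be its poset of faces, including the empty face, with all facets identified to one element $1$. Two faces have a sum if they are disjoint and their union is a face. This sum poset is modular if the facets are pairwise disjoint. Its frame complex is $K$, and $\Sub_K^*$ is the $(n-2)$-skeleton of $K$. Splitting all members into atoms retracts $\PD^*$ onto $K$. The poset $\D^\circ$ has one component for each facet, so (D) fails if $n\geq3$ and $K$ is not a simplex.

These facts give the entries for two disjoint edges, two disjoint triangles, two triangles sharing a vertex, and the boundary of a tetrahedron. For a simplex, (P) holds by Theorem \ref{thm:main}(3).

Now let $K$ consist of two triangles sharing an edge. To prove (P), we need only consider the intervals $(\sigma,\{1\})$ with $\sigma$ of rank at most $2$. If $\sigma$ is empty or a vertex, splitting into atoms retracts the interval onto the link of $\sigma$ in $K$, which is contractible. Let $\sigma=\{a,b\}$ be an edge. Every element of the interval other than $\{a\oplus b\}$ lies above a frame $\{a,b,c\}$, and $\{a,b,c\}<\{a\oplus b,c\}>\{a\oplus b\}$. So the interval is connected, and (P) holds.
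\end{example}

\begin{remark}
Modularity cannot be replaced by the complementation property (CM) of \cite[Definition 3.10]{PW}. Let $K$ be two triangles sharing a vertex. If $\{x,y\},\{x',y'\}\in\D$ satisfy $x\leq x'$ and $y'\leq y$, then both come from a triangle containing $x\cup y'$, hence from the same triangle. So that property holds. Every $\PD(y)^*$ is spherical and (S) holds, but (D), (F) and (P) fail. Thus all three items of Theorem \ref{thm:main} break down.
\end{remark}

\begin{example}
\label{ex:nakayama}
Let $\Lambda$ be the path algebra over $\FF_2$ of an oriented $3$-cycle, modulo the paths of length two. As a module, $\Lambda=P_1\oplus P_2\oplus P_3$. With indices modulo $3$, we have $\operatorname{End}(P_i)=\FF_2$, $|\operatorname{Hom}(P_i,P_{i+1})|=2$ and $\operatorname{Hom}(P_{i+1},P_i)=0$. Conditions (F) and (D) hold by Theorem \ref{thm:KS}.

The summands isomorphic to $P_i$ are the graphs of the two maps $P_i\to P_{i+1}$, and any choice of one for each $i$ is a full frame. So $\F$ is the boundary of an octahedron. A summand $y$ of height $2$ is isomorphic to some $P_i\oplus P_{i+1}$, so $\PD(y)^*=\F(y)$ is a path. Hence every element of $\PD^*$ outside $\F$ has a contractible open lower interval. Removing these elements from the top down gives $\PD^*\simeq S^2$. Since $\PD^*$ has dimension $3$, condition (P) fails.
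\end{example}

\begin{example}
\label{ex:free}
Let $\Sub$ be the sum poset of free factors of a free group of rank $4$. It satisfies (D) by work of Hatcher and Vogtmann (\cite{HV}, see \cite[Theorem 6.2]{PW}). The comparability graph of $\Sub^*$ maps onto the graph of conjugacy classes of free factors, which has infinite diameter \cite{BF}. So there are atoms $\ell,\ell'$ at distance at least $7$. Let $\Sub'$ arise from $\Sub$ by identifying $\ell$ with $\ell'$. An order relation or a sum exists in $\Sub'$ if it does for some representatives.

Two non-zero elements of $\Sub$ that have a sum are at distance at most $3$. So no non-zero element has a sum with both $\ell$ and $\ell'$. It follows that the sum on $\Sub'$ is well defined and associative, and that $\Sub$ and $\Sub'$ have isomorphic decomposition posets. A failure of (A3) or of the meet rule in $\Sub'$ would produce a path of length at most $5$ from $\ell$ to $\ell'$. Thus $\Sub'$ is a graded sum poset satisfying (D). But its open interval above $\ell$ is the disjoint union of the one-dimensional posets $(\ell,1)$ and $(\ell',1)$, so (S) fails.
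\end{example}

Finally, $\OPD^*$ cannot be replaced by $\PD^*$ in Corollary \ref{cor:single}. Consider the ring $\Lambda\times\FF_2$ as a module over itself, and let $e$ be the atom $0\times\FF_2$. Condition (P) fails by Example \ref{ex:nakayama}. If $\tau'$ arises from $\tau$ by splitting $e$ off the member containing it, if any, then $\tau\geq\tau'\leq\tau'\cup\{e\}\geq\{e\}$ contracts $\PD^*$. We do not know whether this can happen for the modules of Corollary \ref{cor:rognes}.

\begin{question}
Let $R$ be a principal ideal domain or a commutative local ring. If $\PD(R^n)^*$ is spherical, must $\PD(R^{n-1})^*$ be spherical?
\end{question}

\end{document}
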